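\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremnn}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Ext}{\mathrm{Ext}}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The cohomology containing the universal classes]{A computation of the cohomology containing the universal classes for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

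\maketitle

\begin{abstract}
We compute, as an algebra and in every characteristic $p>0$, the stable cohomology of $GL_n$ with coefficients in the divided powers of the Frobenius twists of the adjoint representation. Touz\'e's universal classes $c[d]$ live in this algebra. We deduce that $c[d]$ is determined by $c[1]$ if and only if $d\le p$, and that exactly one choice of the $c[d]$ is comultiplicative. The untwisted case gives the Hochschild cohomology of the Schur algebras $S(n,d)$, $n\ge d$.
\end{abstract}

\section{Introduction}

Let $\Bbbk$ be a field of characteristic $p>0$. We write $\mathfrak{gl}_n^{(r)}$ for the $r$-th Frobenius twist of the adjoint representation of the group scheme $GL_n$ over $\Bbbk$, and we put $\Gamma^d(V)=(V^{\otimes d})^{\Si_d}$. Cohomological finite generation for reductive groups \cite{TVdK} rests on the `universal classes' of the following theorem, which Touz\'e proved in \cite{TouzeUniv} and again in \cite{TouzeTwist}.

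\begin{theoremnn}[Touz\'e]
For $n\ge p$ there exist $c[d]\in H^{2d}(GL_n,\Gamma^d(\mathfrak{gl}_n^{(1)}))$, $d\ge1$, with $c[1]\ne 0$, such that the inclusion $\Delta_{(1,\dots,1)}:\Gamma^d\to\otimes^d$ sends $c[d]$ to $c[1]^{\cup d}$.
\end{theoremnn}

This gives one class for each $d$. The last remark of \cite{TouzeTwist} shows that $c[d]$ is determined by $c[1]$ when $d\le p$. It leaves the case $d>p$ open, because the Poincar\'e series of the surrounding cohomology is not known.

Here we compute all of this cohomology in the stable range, for every $d$ and every twist. If $n\ge dp^r$, then $H^*(GL_n,\Gamma^d(\mathfrak{gl}_n^{(r)}))$ is the bifunctor cohomology $H^*_\PP(\Gamma^d\gl^{(r)})$ of Franjou and Friedlander \cite{FF}. The cup product, followed by the multiplication $\Gamma^d\otimes\Gamma^e\to\Gamma^{d+e}$, makes the sum over $d$ of these spaces an algebra.

The answer has two ingredients. The first is the homology algebra $\KK(i)=H_*(K(\mathbb Z,i);\Bbbk)$ of an Eilenberg--Mac Lane space. It has a homological degree and a weight, and Cartan described it as an explicit tensor product of divided power and exterior algebras (see section \ref{subsec-sym}). The second is the set of \emph{necklaces} on an alphabet, that is, nonempty words up to rotation. We denote the length of a necklace $w$ by $|w|$. We denote by $\rho(w)$ the unique necklace which is not a $p$-th power and satisfies $w=\rho(w)^{p^j}$ for some $j\ge 0$. If the letters are integers, $\|w\|$ is their sum.

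\begin{theorem}\label{thm-main}
For all $r\ge0$ there is an isomorphism of algebras
$$\bigoplus_{d\ge0}H^*_\PP(\Gamma^d\gl^{(r)})\;\simeq\;\bigotimes_{w}\ \bigotimes_{i=2|\rho(w)|}^{2|w|}\KK(i)\;,$$
where $w$ runs over the necklaces on $\{0,\dots,p^r-1\}$. An element of weight $k$ and homological degree $h$ in the factor indexed by $(w,i)$ corresponds to a class with $d=k|w|$, of cohomological degree $2k(|w|+\|w\|)-h$.
\end{theorem}

This allows us to classify the universal classes. Let $\Delta_{d,e}:\Gamma^{d+e}\to\Gamma^d\otimes\Gamma^e$ be the comultiplication. A \emph{divided power sequence} on $x\in H^{2a}_\PP(\gl^{(r)})$ is a sequence of classes $\gamma_d(x)\in H^{2ad}_\PP(\Gamma^d\gl^{(r)})$ with
$$\gamma_0(x)=1\;,\qquad\gamma_1(x)=x\;,\qquad \Delta_{d,e\,*}\gamma_{d+e}(x)=\gamma_d(x)\cup\gamma_e(x)\;.$$

\begin{theorem}\label{thm-classif}
\begin{enumerate}
\item For all $r\ge 0$, each $x\in H^{2a}_\PP(\gl^{(r)})$ has exactly one divided power sequence. If $x\neq0$, the isomorphism of theorem \ref{thm-main} can be chosen to send it to the divided powers of the generator of the factor $\KK(2)$ indexed by the one-letter necklace $a$.
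\item Fix a nonzero $c[1]\in H^2_\PP(\gl^{(1)})$. The classes $c[d]\in H^{2d}_\PP(\Gamma^d\gl^{(1)})$ with $\Delta_{(1,\dots,1)\,*}c[d]=c[1]^{\cup d}$ form an affine space. Its direction is the part of $H^{2d}_\PP(\Gamma^d\gl^{(1)})$ which has homological degree less than $2d$ in theorem \ref{thm-main}. This space is a point if and only if $d\le p$, and it has dimension $p-1$ for $d=p+1$.
\end{enumerate}
\end{theorem}

The second main result of \cite{TouzeTwist} identifies $H^*_\PP(B_{E_r})$ with the graded object of a filtration of $H^*_\PP(B^{(r)})$, for every bifunctor $B$. Here $B_{E_r}$ is $B$ parametrized by $E_r=H^*_\PP(\gl^{(r)})$, see section \ref{subsec-bif}. Theorem \ref{thm-classif} shows that there is a canonical isomorphism between the two sides.

\begin{theorem}\label{thm-canonical}
Let $r\ge1$. There is exactly one family of graded linear maps $\Phi_B:H^*_\PP(B_{E_r})\to H^*_\PP(B^{(r)})$, for $B\in\PP^d_d$ and $d\ge1$, which is natural in $B$, commutes with connecting homomorphisms and cup products, and is the identity of $E_r$ for $B=\gl$. These maps are isomorphisms.
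\end{theorem}

Let us compare these statements with earlier work. Franjou and Friedlander \cite{FF} treated the cohomology of $\Gamma^d\gl^{(r)}$ for $d<p$ and for $d=p=2$, and the last remark of \cite{TouzeTwist} treats $d=p$, $r=1$. Symmetric powers were computed for all $d$ in \cite{TouzeCRAS}. We know of no earlier computation for divided powers which holds for all $d$. We shall in fact handle all tensor products of symmetric, exterior and divided powers (corollary \ref{cor-twisted}). This includes the rational cohomology of $S^*(\gl^{(r)})\otimes\Lambda^*(\gl^{(r)})$, the strict polynomial version of the motivating example of \cite{FF}. For $r=0$ we obtain the Hochschild cohomology of Schur algebras, previously studied by other methods in \cite{MT,Tsukamoto}.

The existence of divided power sequences for $r=1$ is due to Touz\'e and van der Kallen \cite{TVdK}, and we use it. Natural untwisting isomorphisms are known \cite{Chal1,vdK,TouzeSurvey}, and Cha{\l}upnik \cite{Chal2} gives a differential graded refinement. The idea of building such an isomorphism from the universal classes appears in \cite[Section 5]{TouzeSurvey}. What is new in theorems \ref{thm-classif}(1) and \ref{thm-canonical} is the uniqueness.

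The core of the proof is proposition \ref{prop-free}: the stable ring of invariants of matrices indexed by a wedge of simplicial spheres is a \emph{free} simplicial commutative algebra. In characteristic zero, freeness of stable derived invariants is a theorem of Berest and Ramadoss \cite{BR}, and it is obtained from traces. In characteristic $p$ traces do not generate. We use Donkin's generators \cite{Donkin1,Donkin2} instead, and we correct them by a null-homotopy of the Frobenius map. Our choice of generators is the usual $p$-typical one from the theory of Witt vectors; compare \cite{Kaledin}. The use of simplicial spheres to compute extensions of strict polynomial functors comes from \cite{TouzeRingel}.

\section{Bifunctors, symmetric algebras and invariants}

\subsection{Bifunctor cohomology}\label{subsec-bif}
We follow the notation of \cite{TouzeTwist}. Thus $\PP_d$ is the category of strict polynomial functors of degree $d$, and $\PP^d_d$ is the category of strict polynomial bifunctors of bidegree $(d,d)$. For $n\ge d$ the latter is equivalent to the category of finite dimensional bimodules over the Schur algebra $S(n,d)$, so it has finite global dimension. We put $\gl(V,W)=\hom_\Bbbk(V,W)$, $F\gl=F\circ\gl$, $B^{(r)}(V,W)=B(V^{(r)},W^{(r)})$ and $F\gl^{(r)}=(F\gl)^{(r)}$. The cohomology of $B\in\PP^d_d$ is $H^*_\PP(B)=\Ext^*_{\PP^d_d}(\Gamma^d\gl,B)$. The evaluation map
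$$H^*_\PP(B)\to H^*(GL_n,B(\Bbbk^n,\Bbbk^n))$$
preserves cup products and is bijective for $n\ge d$ (\cite[Thm 1.5]{FF}, \cite[Thm 1.3]{TouzeUniv}). The graded space $E_r=H^*_\PP(\gl^{(r)})$ has a basis $x_0,\dots,x_{p^r-1}$ with $\deg x_a=2a$ \cite{FS}.

For a finite dimensional graded space $Z$, let $B_Z(V,W)=B(V,Z\otimes W)$. We let $\mathbb G_m$ act on $Z^t$ with weight $t$, and we call $B_Z^t$ the summand of weight $t$. We give $H^s_\PP(B^t_Z)$ the total degree $s+t$. The functor $B\mapsto B_Z$ is exact, with exact left adjoint $B\mapsto B_{Z^\vee}$.

The diagonal torus of $GL(E_r)$ splits $B_{E_r}$ into summands $B_{[\mu]}$, indexed by the tuples $\mu=(\mu_0,\dots,\mu_{p^r-1})$ of sum $d$. The summand $B_{[\mu]}$ has degree $t=2\sum a\mu_a$. Writing $\Gamma^\mu=\bigotimes_a\Gamma^{\mu_a}$, the adjunction gives an isomorphism
\begin{equation}\label{eq-adj}
H^*_\PP(B_{[\mu]})\simeq\Ext^*_{\PP^d_d}(\Gamma^\mu\gl,B)\;,\qquad z\mapsto\tilde z\;.
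\end{equation}

We shall use the following known facts.
\begin{enumerate}
\item[(F1)] One has $H^*_\PP(\hom_\Bbbk(F,G))\simeq\Ext^*_{\PP_d}(F,G)$. The bifunctors $\hom_\Bbbk(\Gamma^\lambda,S^\nu)$ are injective and cogenerate $\PP^d_d$. One of them is $\otimes^d\gl=\hom_\Bbbk(\otimes^d,\otimes^d)$ \cite[Section 1]{FF}.
\item[(F2)] For injective $J$, there is an isomorphism $H^t_\PP(J^{(1)})\simeq H^0_\PP(J_{E_1}^t)$, natural in $J$ \cite[Section 3.1]{TouzeTwist}.
\item[(F3)] The space $H^*_\PP(\otimes^d\gl^{(1)})$ is spanned by the images of the products $x_{a_1}\cup\dots\cup x_{a_d}$ under the permutations of the $d$ covariant tensor factors \cite[Thm 1.8]{FF}.
\item[(F4)] Each homogeneous element of $E_1$ has a divided power sequence (the main theorem of \cite[Part I]{TVdK}).
\item[(F5)] One has $H^{>0}_\PP(S^d(Z\otimes\gl))=0$ for all $Z$, because $S^d(Z\otimes\mathfrak{gl}_n)$ has a good filtration \cite{Donkin1}.
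\end{enumerate}

\subsection{Untwisting and cup products}
We need the existence part of theorem \ref{thm-canonical}. We prove it in full, in order to keep track of cup products.

\begin{proposition}\label{prop-untwist}
For all $r\ge1$ there is a family of isomorphisms $\Phi_B$ with the properties listed in theorem \ref{thm-canonical}.
\end{proposition}
\begin{proof}
Suppose first that $r=1$. Using (F4), put
$$\gamma_\mu=\gamma_{\mu_0}(x_0)\cup\dots\cup\gamma_{\mu_{p-1}}(x_{p-1})\in H^*_\PP(\Gamma^\mu\gl^{(1)})\;.$$
For $z\in H^*_\PP(B_{[\mu]})$, let $\Phi_B(z)$ be the Yoneda product $\tilde z^{(1)}\circ\gamma_\mu$. This map is graded and natural, it commutes with connecting homomorphisms, and $\Phi_\gl=\id$.

Let $\Delta_{\mu,\nu}:\Gamma^{\mu+\nu}\to\Gamma^\mu\otimes\Gamma^\nu$ be the comultiplication. Under \eqref{eq-adj}, the cup product of $z\in H^*_\PP(B_{[\mu]})$ and $z'\in H^*_\PP(B'_{[\nu]})$ becomes $(\tilde z\otimes\tilde z')\circ\Delta_{\mu,\nu}$. All the classes $\gamma_d(x_a)$ have even degree, so $\Delta_{\mu,\nu\,*}\gamma_{\mu+\nu}=\gamma_\mu\cup\gamma_\nu$ and no signs occur. Hence $\Phi(z\cup z')=\Phi(z)\cup\Phi(z')$.

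It follows from (F3) that $\Phi_T$ is onto for $T=\otimes^d\gl$. Let $J=\hom_\Bbbk(\Gamma^\lambda,S^\nu)$. The canonical map $T\to J$ induces on $H^0_\PP((-)_{E_1})$ the composite
$$\hom_{\PP_d}(\otimes^d,(\otimes^d)_{E_1})\to\hom_{\PP_d}(\Gamma^\lambda,(\otimes^d)_{E_1})\to\hom_{\PP_d}(\Gamma^\lambda,(S^\nu)_{E_1})\;.$$
This composite is onto, since $(\otimes^d)_{E_1}$ is injective and $\Gamma^\lambda$ is projective. By (F2), the map $H^*_\PP(T^{(1)})\to H^*_\PP(J^{(1)})$ is onto as well. So $\Phi_J$ is onto. Its source and target have the same finite dimension by (F2), so it is bijective. The five lemma and induction on the injective dimension now show that $\Phi_B$ is bijective for all $B$.

Let $r\ge2$, and let $E'$ be $E_1^{(r-1)}$, graded by multiplying the degrees of $E_1$ by $p^{r-1}$. Then $(B^{(r-1)})_{E_1}=(B_{E'})^{(r-1)}$ as graded bifunctors. By induction on $r$ we obtain isomorphisms
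$$H^*_\PP(B_{E'\otimes E_{r-1}})\simeq H^*_\PP((B_{E'})^{(r-1)})= H^*_\PP((B^{(r-1)})_{E_1})\simeq H^*_\PP(B^{(r)})\;.$$
They are natural, and they commute with connecting homomorphisms and cup products. We use the case $B=\gl$ to identify $E'\otimes E_{r-1}$ with $E_r$.
\end{proof}

\subsection{Derived symmetric powers}\label{subsec-sym}
If $Y$ is a pointed set or a pointed simplicial set, $\Bbbk[Y]$ denotes the vector space on $Y$ with the base point set to zero. Let $\Sph^i=\Delta^i/\partial\Delta^i$ for $i\ge1$, and let $\Sph^0$ be the constant pointed set with two elements.

The d\'ecalage isomorphisms (\cite[I.4.3.2]{Illusie}; see \cite{TouzeRingel,TouzeBar} for strict polynomial functors) state that, as algebras and naturally in $V$,
\begin{equation}\label{eq-dec}
\pi_*S^*(\Bbbk[\Sph^m]\otimes V)\simeq S^*(V),\ \Lambda^*(V),\ \Gamma^*(V)\quad\text{for } m=0,1,2\text{ respectively.}
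\end{equation}
The $d$-th power lies in homological degree $md$.

We put $\KK(i)=\pi_*S^*(\Bbbk[\Sph^i])$, with $\pi_*S^k$ in weight $k$. For $i\ge1$ this is $H_*(K(\mathbb Z,i);\Bbbk)$ \cite{DP}. Write $\Gamma(h,k)$ and $\Lambda(h,k)$ for the divided power algebra and the exterior algebra on one generator of degree $h$ and weight $k$. Then $\KK(0)$ is polynomial on a generator of degree $0$ and weight $1$, while $\KK(1)=\Lambda(1,1)$ and $\KK(2)=\Gamma(2,1)$. For $i\ge2$, Cartan's theorem \cite{Cartan} (see \cite{TouzeBar} for the weights) gives $\KK(i+1)$ from $\KK(i)$ by making the following substitutions in each tensor factor:
\begin{align*}
p=2:\quad&\Gamma(h,k)\mapsto\textstyle\bigotimes_{j\ge0}\Gamma(2^jh+1,2^jk)\;,\\
p\text{ odd}:\quad&\Lambda(h,k)\mapsto\Gamma(h+1,k)\;,\\
&\Gamma(h,k)\mapsto\textstyle\bigotimes_{j\ge0}\Lambda(p^jh+1,p^jk)\otimes\Gamma(p^{j+1}h+2,p^{j+1}k)\;.
\end{align*}

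A simplicial vector space is determined up to homotopy equivalence by its homotopy groups. The functor $S^*$ preserves homotopies and sends sums to tensor products. So if $\pi_*Q$ has a basis of elements of degrees $i_\alpha$, then
\begin{equation}\label{eq-kunneth}
\pi_*S^*(Q)\simeq\textstyle\bigotimes_\alpha\KK(i_\alpha)
\end{equation}
as algebras. This respects any additional grading of $Q$.

The next lemma rests on the classical fact that the Frobenius map of a simplicial commutative ring kills the higher homotopy groups.

\begin{lemma}\label{lm-frob}
Let $Y\subset Y'$ be pointed simplicial sets, and assume that $Y$ has a single vertex. The simplicial linear map $\varphi:\Bbbk[Y]\to S^p(\Bbbk[Y])$ which sends each simplex $y$ to $y^p$ extends to a simplicial linear map $\psi:\Bbbk[Y']\to S^p(\Bbbk[Y])$.
\end{lemma}
\begin{proof}
By extension of scalars we may take $\Bbbk=\Fp$. Then $\varphi(v)=v^p$ for every vector $v$. Let $v$ have simplicial degree at least $1$, with all its faces zero, and put $z=s_0(v)\,s_1(v)^{p-1}$. The simplicial identities give $d_1z=v^p$ and $d_lz=0$ for $l\ne1$. So $v^p$ is a boundary. As $\pi_0\Bbbk[Y]=0$, the map $\varphi$ vanishes on all homotopy groups.

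We work over a field, so on normalized complexes we have $\varphi=\partial H+H\partial$ for some $H$. Extend $H$ to a graded linear map $H'$ on the normalized complex of $\Bbbk[Y']$. The chain map $\partial H'+H'\partial$ extends $\varphi$, and it gives $\psi$ by the Dold--Kan correspondence.
\end{proof}

\subsection{Invariants of matrices}
For a finite pointed set $Y$, consider the commutative algebra
$$\CC(Y)=\bigoplus_{d\ge0}H^0_\PP\big(S^d(\Bbbk[Y]\otimes\gl)\big)\;.$$
We identify $\mathfrak{gl}_n$ with its dual by the trace form. In degrees $d\le n$, the algebra $\CC(Y)$ is then the ring of conjugation invariant polynomials in generic $n\times n$ matrices $M_y$, $y\in Y$, where $M_*=0$. A pointed map $f$ acts by the substitution $M_y\mapsto M_{f(y)}$.

Let $\sigma_i(M)$ be the trace of $\Lambda^i(M)$. For a necklace $\omega=y_1\cdots y_l$ on $Y$ we put $\sigma_i(\omega)=\sigma_i(M_{y_1}\cdots M_{y_l})$. In characteristic $p$ we have
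\begin{equation}\label{eq-frob}
\sigma_i(\omega^p)=\sigma_i(\omega)^p\;.
\end{equation}

A necklace is \emph{primitive} if it is not a proper power. Donkin's theorem \cite{Donkin1,Donkin2} states that $\CC(Y)$ is the polynomial algebra on the $\sigma_i(u)$, for $i\ge1$ and $u$ a primitive necklace on $Y\setminus\{*\}$. (Freeness follows from generation by counting. By (F5) the dimensions are the same as in characteristic zero. There the traces of all necklaces are free generators \cite{Procesi}, and $(i,u)\mapsto u^i$ matches the two sets of generators.)

\begin{lemma}\label{lm-gen}
The algebra $\CC(Y)$ is polynomial on the $\sigma_{p^j}(\omega)$, where $j\ge0$ and $\omega$ runs over the necklaces on $Y\setminus\{*\}$ which are not $p$-th powers.
\end{lemma}
\begin{proof}
We compute in the ring of symmetric functions over $\mathbb Z$, modulo products of elements of positive degree. This quotient is torsion free. Newton's formula gives $\mathrm{tr}(M^i)\equiv\pm i\,\sigma_i(M)$. Applying it to $\mathrm{tr}((M^e)^i)$ in two ways, we find $\sigma_i(M^e)\equiv\pm e\,\sigma_{ie}(M)$.

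So if $u$ is primitive and $p\nmid e$, then $\sigma_{p^j}(u^e)$ is congruent to a nonzero multiple of $\sigma_{p^je}(u)$ modulo products. Each positive integer can be written as $p^je$ with $p\nmid e$ in exactly one way. The lemma now follows from Donkin's theorem.
\end{proof}

\section{The cohomology of symmetric, exterior and divided powers}

\subsection{The necklace formula}
Fix a finite ordered set $A$ and a function $m:A\to\{0,1,2\}$. Let $F_a^*$ be $S^*$, $\Lambda^*$ or $\Gamma^*$ according as $m(a)$ is $0$, $1$ or $2$. For $\mu\in\mathbb N^A$ we put
$$F^\mu=\textstyle\bigotimes_a F_a^{\mu_a}\;,\qquad m(\mu)=\sum_a\mu_a\,m(a)\;.$$
The \emph{content} $\mu(w)\in\mathbb N^A$ of a necklace $w$ on $A$ counts the occurrences of each letter, and we write $m(w)=m(\mu(w))$.

Write $w=u^e$ with $u$ primitive. We call $w$ \emph{admissible} if $p=2$ or if $m(u)(e-1)$ is even. Observe that $w$ is admissible if and only if $w^p$ is.

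\begin{theorem}\label{thm-necklace}
There is an isomorphism
$$\bigoplus_{\mu\in\mathbb N^A}H^*_\PP(F^\mu\gl)\;\simeq\;\bigotimes_{w\text{ admissible}}\ \bigotimes_{i=m(\rho(w))}^{m(w)}\KK(i)\;.$$
An element of weight $k$ and homological degree $h$ in the factor $(w,i)$ has content $k\mu(w)$ and cohomological degree $k\,m(w)-h$, and these gradings are additive on tensor products. If $m$ does not take the value $1$, this is an isomorphism of algebras.
\end{theorem}

Let $X=\bigvee_{a\in A}\Sph^{m(a)}$. Each simplex of $X$ other than the base point has a \emph{colour} $a\in A$. Applying $\CC$ in each simplicial degree gives a simplicial commutative algebra $\CC(X)=\bigoplus_\mu\CC^\mu(X)$, where $\mu_a$ is the degree in the matrices of colour $a$. The proof has three steps.

{\bf Step 1 (section \ref{subsec-step1}).} We identify the left hand side of theorem \ref{thm-necklace} with $\pi_*\CC(X)$.

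{\bf Step 2 (section \ref{subsec-step2}).} We show that $\CC(X)$ is the symmetric algebra of a simplicial vector space built from spaces of necklaces.

{\bf Step 3 (section \ref{subsec-step3}).} We compute the homology of these spaces, which reduces to that of lens spaces.

\subsection{Step 1: a simplicial model}\label{subsec-step1}

\begin{proposition}[Step 1]\label{prop-model}
There are isomorphisms $H^s_\PP(F^\mu\gl)\simeq\pi_{m(\mu)-s}\,\CC^\mu(X)$. They are multiplicative if $m$ does not take the value $1$.
\end{proposition}
\begin{proof}
Let $D^\mu$ be the part of content $\mu$ of the simplicial bifunctor
$$S^*(\Bbbk[X]\otimes\gl)=\textstyle\bigotimes_aS^*(\Bbbk[\Sph^{m(a)}]\otimes\gl)\;.$$
By \eqref{eq-dec} and the Eilenberg--Zilber theorem, $\pi_*D^\mu$ is $F^\mu\gl$, concentrated in degree $m(\mu)$.

An $l$-simplex of $\Sph^{m(a)}$ other than the base point is a monotone surjection $[l]\to[m(a)]$, so it has $m(a)$ jumps. If $l>m(\mu)$, the simplices occurring in a monomial of content $\mu$ therefore have a common position without a jump, and the monomial is degenerate. Hence the normalized complex $ND^\mu$ vanishes in degrees above $m(\mu)$.

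It follows that $J_\mu^s=N_{m(\mu)-s}D^\mu$ is a coresolution of $F^\mu\gl$. Its terms are direct summands of bifunctors of the form $S^d(Z\otimes\gl)$, so they are acyclic by (F5). Finally $H^0_\PP(ND^\mu)=N\CC^\mu(X)$, which gives the isomorphism.

If all the $m(a)$ are even, the reindexing preserves parities. The shuffle product is then a map of complexes $J_\mu\otimes J_\nu\to J_{\mu+\nu}$, and by \eqref{eq-dec} it extends the multiplication $F^\mu\gl\otimes F^\nu\gl\to F^{\mu+\nu}\gl$. So it computes the product in cohomology.
\end{proof}

\subsection{Step 2: freeness}\label{subsec-step2}
Let $w$ be a necklace on $A$. We define a pointed simplicial set $N_w$. Its $l$-simplices are the base point and the necklaces on $X_l\setminus\{*\}$ whose colours spell $w$. Simplicial operators act letter by letter, and a necklace containing $*$ is identified with the base point. If $w=u^e$ with $u=a_1\cdots a_q$ primitive, the rotations fixing the word $u^e$ form a cyclic group $C_e$ of order $e$. Hence
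\begin{equation}\label{eq-Nw}
N_w=\big(\Sph^{m(a_1)}\wedge\dots\wedge\Sph^{m(a_q)}\big)^{\wedge e}\big/C_e\;.
\end{equation}

If $w=v^p$, then $\omega\mapsto\omega^p$ embeds $N_v$ in $N_w$, and its image consists of all the $p$-th powers in $N_w$. In this case we put $\overline N_w=N_w/N_v$. If $w$ is not a $p$-th power, then $N_w$ contains no $p$-th power and we put $\overline N_w=N_w$.

\begin{proposition}[Step 2]\label{prop-free}
There is an isomorphism of simplicial algebras $S^*(Q)\simeq\CC(X)$, preserving contents, where
$$Q=\bigoplus_{j\ge0}\ \bigoplus_w\ \Bbbk[\overline N_w]$$
and the summand indexed by $(j,w)$ has content $p^j\mu(w)$.
\end{proposition}
\begin{proof}
Let $f_{j,w}:\Bbbk[N_w]\to\CC(X)$ be the linear map which sends a necklace $\omega$ to $\sigma_{p^j}(\omega)$. It is simplicial, and its values have content $p^j\mu(w)$. If $w$ is not a $p$-th power we put $g_{j,w}=f_{j,w}$.

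Suppose that $w=v^p$. Let $\theta:S^p(\Bbbk[N_v])\to\CC(X)$ be the map induced by $f_{j,v}$ and the multiplication. By \eqref{eq-frob}, the restriction of $f_{j,w}$ to $\Bbbk[N_v]$ is $\theta\circ\varphi$, where $\varphi$ is as in lemma \ref{lm-frob}.

We claim that $\varphi$ extends to a simplicial linear map $\psi:\Bbbk[N_w]\to S^p(\Bbbk[N_v])$. If $m(w)=0$, then $N_v=N_w=\Sph^0$ and there is nothing to prove. If $m(w)>0$, then $N_v$ has a single vertex by \eqref{eq-Nw}, and lemma \ref{lm-frob} applies. We put
$$g_{j,w}=f_{j,w}-\theta\circ\psi\;.$$
This map vanishes on $\Bbbk[N_v]$, and its values have content $p^j\mu(w)$.

In both cases $g_{j,w}$ defines a simplicial linear map $\Bbbk[\overline N_w]\to\CC(X)$. Together these maps give a morphism of simplicial algebras $g:S^*(Q)\to\CC(X)$.

Fix a simplicial degree $l$. The space $Q_l$ has a basis indexed by the pairs $(j,\omega)$, where $\omega$ is a necklace on $X_l\setminus\{*\}$ which is not a $p$-th power. The values of $\theta$ are sums of products of elements of positive degree. So modulo such products, $g$ sends the basis element $(j,\omega)$ to $\sigma_{p^j}(\omega)$. By lemma \ref{lm-gen}, $g$ is thus a morphism of connected graded polynomial algebras which is bijective on indecomposables. Hence it is an isomorphism.
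\end{proof}

\subsection{Step 3: lens spaces}\label{subsec-step3}
The homology of cyclic products is a classical subject \cite{Swan}. The relative version that we need has a short proof.

\begin{proposition}[Step 3]\label{prop-lens}
If $w$ is not admissible, then $\widetilde H_*(\overline N_w;\Bbbk)=0$. If $w$ is admissible, then $\widetilde H_i(\overline N_w;\Bbbk)$ has dimension one
\begin{enumerate}
\item for $i=m(w)$, if $w$ is not a $p$-th power,
\item for $m(w)/p<i\le m(w)$, if $w$ is a $p$-th power,
\end{enumerate}
and it vanishes in all other degrees.
\end{proposition}
\begin{proof}
Write $w=u^e$ with $u$ primitive. Let $C_e$ act on $R=(\mathbb R^{m(u)})^e$ by permuting the factors cyclically. By \eqref{eq-Nw}, the realization of $N_w$ is $R^+/C_e$, where `$+$' denotes one-point compactification. A generator of $C_e$ has determinant $(-1)^{m(u)(e-1)}$. So $w$ is admissible if and only if the orientation character $\chi:C_e\to\Bbbk^\times$ is trivial.

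If $p\nmid e$, the reduced homology of $R^+/C_e$ is the space of coinvariants of $\widetilde H_*(R^+)$. The latter is $\chi$ in degree $m(w)$, whence the result.

Now let $p\mid e$ and $w=v^p$. If $m(w)=0$, then $\overline N_w$ is a point and the result holds. So assume that $m(w)>0$. Write $C_e=P\times C'$, where $P$ is the Sylow $p$-subgroup. Write $R=U\oplus U'$ as a representation of $C_e$, where $U$ is the fixed space of the subgroup $C_p$ of order $p$. Then $\dim U=m(w)/p$, and the realization of $N_v$ is $U^+/C_e$.

Every nontrivial subgroup of $P$ contains $C_p$, so $P$ acts freely on $U'\setminus\{0\}$. Thus
$$M=\big(U\times(U'\setminus\{0\})\big)/P$$
is a manifold of dimension $m(w)$, and $\overline N_w$ has realization $M^+/C'$. The character $\chi$ is trivial on $P$, so $M$ is orientable over $\Bbbk$.

The manifold $M$ retracts $C'$-equivariantly by deformation onto the quotient $L$ of the unit sphere of $U'$ by $P$. This quotient is a lens space or a real projective space, of dimension $m(w)-m(w)/p-1$. Hence $H^l(L;\Fp)$ has dimension one for $0\le l\le\dim L$.

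The group $C'$ acts trivially on this cohomology. For $p=2$ this is clear, because each of these groups has order two. For $p$ odd, $U'$ contains no $C_e$-stable real line, since $C_p$ would fix such a line. So $U'$ is a sum of complex lines, and $C'$ acts on $L$ through a connected torus commuting with $P$.

Poincar\'e duality now gives an isomorphism of $C'$-modules
$$\widetilde H_i(M^+;\Bbbk)\simeq H^{m(w)-i}(L;\Bbbk)\otimes\chi\;.$$
The order of $C'$ is prime to $p$, so we get the result by taking coinvariants.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-necklace}]
We group the summands $(j,w')$ of $Q$ according to the necklace $w=(w')^{p^j}$. Write $w=v^{p^b}$ with $v=\rho(w)$. The summands attached to $w$ are those with $w'=v,v^p,\dots,v^{p^b}$, and they all have content $\mu(w)$.

If $w$ is not admissible, then none of these necklaces is, and the summands have no homotopy. Otherwise proposition \ref{prop-lens} shows that their homotopy groups are lines, in the degrees given by
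$$\{m(v)\}\;,\quad (m(v),\,p\,m(v)]\;,\quad\dots\;,\quad (p^{b-1}m(v),\,p^b\,m(v)]$$
respectively. So each integer $i$ with $m(\rho(w))\le i\le m(w)$ occurs exactly once. The theorem follows from \eqref{eq-kunneth} and propositions \ref{prop-model} and \ref{prop-free}.
\end{proof}

\begin{corollary}\label{cor-twisted}
Let $r\ge0$. Then $\bigoplus_\mu H^*_\PP(F^\mu\gl^{(r)})$ is given by the formula of theorem \ref{thm-necklace} for the alphabet $A\times\{0,\dots,p^r-1\}$, with $m(a,b)=m(a)$. Each occurrence of a letter $(a,b)$ in the content adds $1$ to $\mu_a$ and adds $2b$ to the cohomological degree. The isomorphism is multiplicative if $m$ does not take the value $1$.
\end{corollary}
\begin{proof}
For $r=0$ there is nothing to prove. For $r\ge1$ we apply proposition \ref{prop-untwist} and the exponential isomorphisms
$$(F_a^*\gl)_{E_r}=F_a^*(E_r\otimes\gl)\simeq\textstyle\bigotimes_bF_a^*(\Bbbk x_b\otimes\gl)\;.$$
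When $F_a^*$ is $S^*$ or $\Gamma^*$, these are isomorphisms of commutative algebras.
\end{proof}

\begin{example}\label{ex-HH}
For $n\ge d$, the equivalence of section \ref{subsec-bif} sends $\Gamma^d\gl$ to the regular bimodule $S(n,d)$. Hence $H^*_\PP(\Gamma^d\gl)=HH^*(S(n,d))$. Let $l'$ denote the largest divisor of $l$ which is prime to $p$. Taking a single letter, we find that $HH^s(S(n,d))$ is the part of weight $d$ and homological degree $2d-s$ of
$$\bigotimes_{l\ge1}\ \bigotimes_{i=2l'}^{2l}\KK(i)\;,$$
where the weights of the factor $(l,i)$ are multiplied by $l$. For $p=2$, the Poincar\'e polynomial is $2+q+q^2$ when $d=2$, and it is $5+4q+5q^2+3q^3+2q^4+q^5+q^6$ when $d=4$.
\end{example}

\section{Proof of theorems \ref{thm-main}, \ref{thm-classif} and \ref{thm-canonical}}

Theorem \ref{thm-main} is corollary \ref{cor-twisted} for a single letter $a$ with $m(a)=2$. Indeed, in this case every necklace is admissible and $m(w)=2|w|$. A class of homological degree $h$ in the cohomology of $\Gamma^d\gl^{(r)}$ comes from $H^s_\PP((\Gamma^d\gl)_{E_r})$ with $s=2d-h$. (For $r=0$ we let $\Phi$ be the identity.)

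The uniqueness statements come from the following lemma.

\begin{lemma}\label{lm-prim}
Let $d\ge2$, and let $z\in H^{2ad}_\PP(\Gamma^d\gl^{(r)})$ for some integer $a$. If $\Delta_{e,d-e\,*}z=0$ for all $0<e<d$, then $z=0$.
\end{lemma}
\begin{proof}
We have $(\Gamma^d\gl)_{E_r}=\bigoplus_\mu\Gamma^\mu\gl$. So $\Phi^{-1}(z)$ is a sum of classes $z_\mu\in H^*_\PP(\Gamma^\mu\gl)$. By naturality of $\Phi$, we have $\Delta_{\nu,\nu'\,*}z_\mu=0$ whenever $\mu=\nu+\nu'$ with $\nu$ and $\nu'$ nonzero.

If $\mu$ has at least two nonzero entries, we choose $\nu$ and $\nu'$ with disjoint supports. Then $\Delta_{\nu,\nu'}$ is an isomorphism, so $z_\mu=0$.

If $\mu$ has a single nonzero entry, in position $b$, then $z_\mu\in H^s_\PP(\Gamma^d\gl)$ with $s=2d(a-b)$. By proposition \ref{prop-model} this group vanishes for $s\ge2d$, since $\Sph^2$ has no vertex other than the base point. So we may assume that $s=0$. But $H^0_\PP$ is left exact and $\Delta_{1,d-1}$ is a monomorphism, so again $z_\mu=0$.
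\end{proof}

\begin{proof}[Proof of theorem \ref{thm-classif}(1)]
Let $x\in E_r^{2a}$. The invariant $(x\otimes\id)^{\otimes d}\in\Gamma^d(E_r\otimes\mathfrak{gl}_n)$ defines a class $x^{\otimes d}\in H^0_\PP((\Gamma^d\gl)_{E_r})$, and
$$\Delta_{d,e\,*}\,x^{\otimes(d+e)}=x^{\otimes d}\cup x^{\otimes e}\;.$$
So $\gamma_d(x)=\Phi(x^{\otimes d})$ is a divided power sequence on $x$. If two divided power sequences on $x$ agree below some $d\ge2$, then their difference at $d$ is zero by lemma \ref{lm-prim}. This proves uniqueness.

If $x\ne0$, we may choose the basis of $E_r$ so that $x=x_a$. The factor indexed by the one-letter necklace $a$ comes from the map $g_{0,a}=f_{0,a}$ in the proof of proposition \ref{prop-free}. This map sends $y$ to $\mathrm{tr}(M_y)$, which is $y\otimes\id$ under the trace form. So this factor is the image of the map
$$\pi_*S^*(\Bbbk[\Sph^2])\to\pi_*\CC(X)$$
induced by $\Bbbk\to\mathfrak{gl}_n$, $1\mapsto\id$. By naturality of \eqref{eq-dec}, the $d$-th divided power of its generator corresponds to $x_a^{\otimes d}$.
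\end{proof}

\begin{proof}[Proof of theorem \ref{thm-classif}(2)]
The class $\gamma_d(c[1])$ is a solution. So the solutions form an affine space, directed by the kernel of $\Delta_{(1,\dots,1)\,*}$ in degree $2d$. As in the last remark of \cite{TouzeTwist}, we describe this kernel by untwisting. The bifunctor $(\otimes^d\gl)_{E_1}$ is injective and $H^0_\PP$ is left exact. Hence $\Phi$ identifies the kernel with the part of $H^*_\PP((\Gamma^d\gl)_{E_1})$ where $s>0$, that is, where the homological degree is less than $2d$.

For $0\le a<p$ and $1\le s\le2p-2$, let $y_{a,s}$ be the generator of weight one of the factor $(a^p,\,2p-s)$. It has $d=p$ and cohomological degree $2pa+s$.

Let us list the other elements with $s>0$ in the individual factors. A factor indexed by a single letter is $\KK(2)$, and it lies entirely in $s=0$. Any other factor $(w,i)$ which contributes to some $d\le p+1$ does so only through its generator of weight one, because $2|w|>p+1$ or the weight is less than $p$, with the following proviso: in weights $k<p$, the algebra $\KK(i)$ is concentrated in degree $ki$. To be precise, if $2\le|w|<p$, then $i=2|w|$ and the weight satisfies $k<p$, so that $s=0$. If $|w|\ge p$, then $k=1$ and $s=2|w|-i$, which is positive only when $w$ is a $p$-th power, hence of the form $a^p$.

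Consequently the part with $s>0$ is zero for $d<p$. It has basis the $y_{a,s}$ for $d=p$, and it has basis the products $y_{a,s}\,x_b$, $0\le b<p$, for $d=p+1$.

No $y_{a,s}$ has degree $2p$, so $c[d]$ is unique for $d\le p$. The product $y_{a,s}\,x_b$ has degree $2p+2$ exactly when $(a,s,b)=(1,2,0)$, or when $a=0$, $2\le b\le p-1$ and $s=2p+2-2b$. This gives the dimension $p-1$ for $d=p+1$.

Finally, for any $d>p$, consider the product
$$y_{1,2}\cdot x_0\cdot\gamma_{d-p-1}(x_1)\in H^*_\PP(\Gamma^d\gl^{(1)})\;.$$
It is nonzero, because its three terms lie in distinct tensor factors. It has $s=2$, and its cohomological degree is $(2p+2)+0+2(d-p-1)=2d$. So $c[d]$ is not unique.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-canonical}]
In view of proposition \ref{prop-untwist}, only uniqueness remains. Let $\Psi$ be any family with the stated properties. Then the classes $\Psi(x_a^{\otimes d})$ form a divided power sequence on $x_a$. By theorem \ref{thm-classif}(1), they are equal to the classes $\Phi(x_a^{\otimes d})$.

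Hence $\Psi$ and $\Phi$ agree on the cup product $\eta_\mu$ of the classes $x_a^{\otimes\mu_a}$. Under \eqref{eq-adj}, $\eta_\mu$ corresponds to the identity of $\Gamma^\mu\gl$. So every $z\in H^0_\PP(B_{[\mu]})$ is the image of $\eta_\mu$ under the morphism $\tilde z:\Gamma^\mu\gl\to B$. By naturality, $\Psi=\Phi$ on $H^0_\PP(B_{[\mu]})$ for all $B$.

For $s>0$, embed $B$ in an injective $J$. By \eqref{eq-adj}, the connecting homomorphism $H^{s-1}_\PP((J/B)_{[\mu]})\to H^s_\PP(B_{[\mu]})$ is onto. So $\Psi=\Phi$ by induction on $s$.
\end{proof}

\begin{remark}
The classes $y_{a,s}$ show that the bigraded Poincar\'e series of $H^{>0}_\PP((\Gamma^p\gl)_{E_1})$ is
$$(s+\dots+s^{2p-2})(1+t^{2p}+\dots+t^{2p(p-1)})\;.$$
This agrees with the last remark of \cite{TouzeTwist}, provided the exponent $(2p)^2$ printed there is read as $2p^2$.

Our results describe $H^*(GL_n,\Gamma^d(\mathfrak{gl}_n^{(r)}))$ for $n\ge dp^r$. For smaller $n$, the evaluation map still gives canonical divided power sequences, but we do not determine its kernel or its image. The proof of proposition \ref{prop-free} does not apply in that range, since Donkin's generators are then subject to relations.
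\end{remark}

\end{document}
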